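\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\TRM}{\mathsf{TRM}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Decoding Reed-Muller Codes of Constant Rate:\\ Tight Limits for Convex and Local Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed-Muller codes achieve capacity on the binary symmetric channel, but no efficient decoder is known at constant rate and constant noise. Abbe, Sandon and Sprumont obtained quasilinear decoding for Tensor Reed-Muller codes, which have a very short tensor factor. We determine how far convex and local decoding methods can go on a Reed-Muller code itself, and on its subcodes. For length $n$, rate $R$ and noise $p$, we prove the following.
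\begin{itemize}
\item Below capacity, the smallest semidefinite relaxation indexed by parities that decodes the code has size $2^{n/2^{\Theta(\sqrt{\log n})}}$. The lower bound holds for every constant $p>0$, even if the parities are chosen after seeing the received word. The Sum-of-Squares level needed for decoding, and the number of queries needed to decode one bit, are both $n/2^{\Theta(\sqrt{\log n})}$. The constants in the upper and lower bounds are asymptotically equal as $p\to0$.
\item For every $\gamma\in[0,1]$, we find the exact optimal rate of a subcode that can be decoded block by block with blocks of size $n^{\gamma+o(1)}$. For $\gamma=0$ it is $R\cdot(1-h(p))$, and intersecting with a Tensor Reed-Muller code attains it in quasilinear time. No subcode of rate $R-o(1)$ has a successive decoder that reads only $n^{1-\Omega(1)}$ channel outputs per step.
\end{itemize}
All bounds are unconditional. They concern these classes of decoders, and do not rule out every polynomial-time algorithm.
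\end{abstract}

\section{Introduction}

The Reed-Muller code $\RM(r,m)$ consists of the truth tables of the polynomials over $\F_2$ of degree at most $r$ in $m$ variables. Its length is $n=2^m$. At constant rate these codes achieve capacity under maximum-likelihood decoding \cite{KKM,RP,AS}, and the main remaining question is whether they can be decoded efficiently. Abbe, Sandon and Sprumont \cite{ASS} went around this question by changing the code. Their Tensor Reed-Muller codes have one factor of length $O(\log n)$. Brute force on that factor removes almost all of the noise, and long factors of rate $1-o(1)$ remove the rest.

This leaves two questions. How much work do the general-purpose decoding methods need on the original code? And if we are willing to discard codewords, how many must go before a strategy like that of \cite{ASS} applies? We give matching upper and lower bounds for both.

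Throughout, $p\in(0,\frac12)$ and $R\in(0,1)$ are constants, $m\to\infty$, and $r=r(m)$ is such that the rate of $\RM(r,m)$ tends to $R$. We write $\Phi$ for the standard normal distribution function and set $\zeta:=\Phi^{-1}(R)$.

Our first result is about convex relaxations. Any set $\V\subseteq\F_2^n$ of parities defines a semidefinite relaxation of maximum-likelihood decoding. Its matrix is indexed by $\V$, and it enforces \emph{all} the identities that the code implies between the entries of this matrix (see Section \ref{sec:decoders}). This model contains linear programming decoding with redundant checks, as well as the Sherali-Adams and Sum-of-Squares hierarchies with any auxiliary parity variables. For $R<1-h(p)$, define the positive constants
\begin{align}\label{eq:tau}
\tau_-:=\Phi^{-1}\big(1-h(p)\big)-\zeta,
\qquad
\tau_+:=\inf_{k\in\{2,3,\dots\}}\ \frac{k}{k-1}\Big(\Phi^{-1}\big(e^{-p/(12k)}\big)-\zeta\Big).
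\end{align}

\begin{theorem}\label{thm:sdp}
Let $R<1-h(p)$, fix $\tau>0$ and put $D:=n\,2^{-\tau\sqrt m}$. Let $X$ be a uniform codeword of $\RM(r,m)$ and let $Y$ be its $p$-noisy version.
\begin{enumerate}
\item If $\tau>\tau_+$, then for all large $m$:
\begin{enumerate}[(a)]
\item for every $\V$ with $|\V|\le 2^D$ and \emph{every} word $y\in\F_2^n$, the relaxation has a feasible point at distance at most $pn/2$ from $y$. In particular it fails to decode $Y$ with probability $1-2^{-\Omega(n)}$, even if $\V$ depends on $Y$;
\item an algorithm that adaptively reads at most $D$ entries of $Y$ other than $Y_i$ guesses $X_i$ with probability at most $\frac12+2^{-n^{1/2-o(1)}}$.
\end{enumerate}
\item If $\tau<\tau_-$, then some relaxation with $|\V|\le2^D$ decodes $Y$ with probability $1-o(1)$. With the same probability, $X$ can be found in time $2^{O(D)}$, and $X_i$ can be found from $D$ entries of $Y$ other than $Y_i$.
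\end{enumerate}
For fixed $R$ and $p\to0$, both $\tau_-$ and $\tau_+$ equal $(1+o(1))\sqrt{2\ln(1/p)}$.
\end{theorem}

Theorem \ref{thm:sdp} says nothing about subcodes, since adding $o(n)$ checks can create many short ones. Our second result handles arbitrary subcodes, linear or not. Call a code \emph{$B$-blockwise decodable} if its coordinates can be split into ordered blocks of size at most $B$, such that each block can be recovered from its own channel outputs and the true values of all earlier blocks. We allow a total residual entropy of $o(n)$, which a high-rate outer code could remove. For $\kappa\in[0,1]$, $\gamma\in(0,1)$ and a standard normal variable $Z$, define
\begin{align*}
\Psi_\gamma(\kappa):=\E\min\left\{\kappa,\ \Phi\left(\frac{\zeta+\sqrt{1-\gamma}\,Z}{\sqrt\gamma}\right)\right\},
\qquad
\Psi_0(\kappa):=\kappa R,
\qquad
\Psi_1(\kappa):=\min\{\kappa,R\}.
\end{align*}

\begin{theorem}\label{thm:block}
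Let $\gamma\in[0,1]$, and let $B=n^{\gamma+o(1)}$ satisfy $B\le n$ and $B\to\infty$.
\begin{enumerate}
\item Every $B$-blockwise decodable subcode of $\RM(r,m)$ has rate at most $\Psi_\gamma(1-h(p))+o(1)$.
\item For every $\varepsilon>0$, the intersection of $\RM(r,m)$ with a suitable Tensor Reed-Muller code is $B$-blockwise decodable and has rate at least $\Psi_\gamma(1-h(p))-\varepsilon$ for large $m$.
\item For every $\varepsilon>0$, some such intersection has rate at least $R\cdot(1-h(p))-\varepsilon$ for large $m$, and can be decoded with vanishing block error in time $O(n\log\log n)$.
\end{enumerate}
\end{theorem}

Thus tensoring is the best possible way to make a Reed-Muller code blockwise decodable, at every block size. Blocks of size $n^{o(1)}$ do no better than the blocks of size $O(\log n)$ used in \cite{ASS}.

A constant loss remains in a much more liberal model. Call a code \emph{$B$-successively decodable} if the message can be recovered one bit at a time, in any order and under any encoding map, where each step sees the true values of all earlier bits and a fixed set of at most $B$ channel outputs. These sets may overlap arbitrarily. This covers, for instance, message passing on any graph, as long as each decision depends on at most $B$ outputs.

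\begin{theorem}\label{thm:succ}
For every $\gamma\in[0,1)$ there is $\delta=\delta(\gamma,p,R)>0$ such that every $n^{\gamma+o(1)}$-successively decodable subcode of $\RM(r,m)$ has rate at most $R-\delta+o(1)$. For $\gamma=0$, its rate is at most $R\cdot(1-2p)^2+o(1)$.
\end{theorem}

These theorems do not settle whether Reed-Muller codes can be decoded in polynomial time. They are lower bounds for the stated models, and algebraic algorithms such as that of \cite{SSV} lie outside those models.

\subsection{Previous Work}

Constant-rate Reed-Muller codes were shown to achieve capacity by Kudekar et al.\ \cite{KKM} on the erasure channel, and by Reeves and Pfister \cite{RP} for the bit error on symmetric channels. We use the following block-error result of Abbe and Sandon. Pfister \cite{Pf} recently gave a shorter proof.

\begin{theorem}[\cite{AS}]\label{thm:AS}
Consider Reed-Muller codes in $m$ variables whose rates tend to a constant in $(0,1-h(p))$. Under $p$-noisy errors, maximum-likelihood decoding fails with probability at most $2^{-2^{\Omega(\sqrt m)}}$.
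\end{theorem}

The proofs in \cite{RP,AS,Pf} exploit the fact that restricting to a subspace of small codimension barely changes the rate. Part 2 of Theorem \ref{thm:sdp} is a direct consequence of that idea and Theorem \ref{thm:AS}. Our contribution there is the matching lower bound.

On the algorithmic side, Saptharishi, Shpilka and Volk \cite{SSV} correct a constant fraction of random errors when $r=o(\sqrt m)$. At constant rate, their guarantee covers at most $n^{h(1/4)+o(1)}$ errors. The guarantees for projection-aggregation decoding in \cite{FRL} reach order about $\log m$. B\l asiok, Lou, Rosen and Sudan \cite{BLRS} used \cite{SSV} to show that noisy parity problems on good expanders can be easy. So lower bounds for relaxations should not be read as lower bounds for all algorithms.

Linear programming decoding is due to Feldman, Wainwright and Karger \cite{FWK}. Ghazi and Lee \cite{GL} proved Sherali-Adams and Sum-of-Squares lower bounds for decoding random LDPC codes. Relaxations indexed by a general set of characters were studied by Fawzi, Saunderson and Parrilo \cite{FSP}. Our feasible points follow the construction of Grigoriev \cite{Gr} and Schoenebeck \cite{Sc} for systems of parity equations.

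The main input to Theorem \ref{thm:sdp} is a bound on the number of light parity checks. Kaufman, Lovett and Porat \cite{KLP} count light codewords by reconstructing them from their derivatives, and \cite{ASW,SS} refine this method. In our range these bounds lose a power of $m$ in the exponent. A different bound, due to H\k{a}z\l a, Samorodnitsky and Sberlo, has no such loss, but its base does not tend to $1$ as the words get lighter.

\begin{theorem}[\cite{HSS}; Proposition 1.3 of \cite{SaSb}]\label{thm:HSS}
Consider Reed-Muller codes whose rates tend to $\xi\in(0,1)$. There is $\xi^*=\xi+o(1)$ such that, for all $i$, the number of codewords of weight $i$ is $O\big((1-\xi^*)^{-(2\ln2)i}\big)$.
\end{theorem}

Lemma \ref{lem:light} below combines the two approaches. Finally, Hassani, Mori, Tanaka and Urbanke \cite{HMTU} computed the overlap between polar and Reed-Muller codes, and the product of rate and capacity already appears there. Theorem \ref{thm:block} shows that this product is an upper bound for every subcode that is blockwise decodable with blocks of size $n^{o(1)}$.

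\subsection{Proof Techniques}

Both of our main arguments use a random linear projection of $\F_2^m$. Such a projection is almost injective on any small set, yet it respects the degree structure of the code.

For Theorem \ref{thm:sdp}, we project a light parity check by summing it over the cosets of a random subspace of dimension $\Theta(\sqrt m)$. The weight does not grow, and the result lies in a Reed-Muller code of very small constant rate, where Theorem \ref{thm:HSS} is strong. A \emph{constant} number of projections determine the check up to a few errors. Hence there are at most $e^{pw/6}$ checks of weight at most $w$, for all $w\le n2^{-\tau\sqrt m}$. We then discard a small random set $T$ of coordinates and pretend that the other received bits are correct. This assumption is inconsistent with the code. But to notice that, a relaxation would have to contain a parity that is equivalent to one of intermediate weight avoiding $T$, and the counting bound shows that it contains none.

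For Theorems \ref{thm:block} and \ref{thm:succ}, we first replace errors by erasures. We then erase entire fibers of a random projection, in place of independent coordinates. A single step of the decoder sees too few coordinates to be hurt by this change, so the codeword is still determined up to $o(n)$ bits. On the other hand, a Reed-Muller code has unusually small rank on a union of fibers. That rank bounds the size of the subcode.

\section{Notation and Preliminaries}

The symbol $\log$ denotes the base-2 logarithm, $h$ is the binary entropy function, and entropies are in bits. The rate of a set $C\subseteq\F_2^n$ is $\frac1n\log|C|$. We identify a vector $u\in\F_2^n$ with its support, and write $|u|$ for its weight and $e_i$ for the $i$-th unit vector. The \emph{$p$-noisy version} of $X$ is obtained by flipping each entry independently with probability $p$. A \emph{$\kappa$-random subset} contains each element independently with probability $\kappa$. Random subsets are always independent of the codeword.

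We need two classical facts about a single use of the channel.

\begin{lemma}[\cite{WZ,AG}]\label{lem:single}
Let $(U,X)$ be any pair of discrete random variables with $X\in\F_2$, and let $Y$ be the $p$-noisy version of $X$. Then
\[
I(X;Y)\le(1-h(p))\,H(X)\qquad\text{and}\qquad I(U;Y)\le(1-2p)^2\,I(U;X).
\]
\end{lemma}

The first inequality holds because $I(X;Y)$ is a convex function of $H(X)$, by Mrs.\ Gerber's lemma. The second is the strong data processing inequality for the binary symmetric channel.

\subsection{Reed-Muller Codes}

Let $\rho(r,m):=\binom{m}{\le r}/2^m$ be the rate of $\RM(r,m)$, with $\rho=0$ for $r<0$ and $\rho=1$ for $r\ge m$. The code is invariant under invertible affine changes of variables, and its restriction to an affine subspace of codimension $j$ is $\RM(r,m-j)$. Its dual is $\RM(m-r-1,m)$, which has minimum distance $2^{r+1}$.

By the central limit theorem, $r=\frac m2+\frac{\zeta\sqrt m}{2}+o(\sqrt m)$. Therefore $2^{r+1}=n^{1/2-o(1)}$, and for every constant $\sigma>0$,
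\begin{align}\label{eq:shift}
\rho\big(r,\,m-\lceil\sigma\sqrt m\,\rceil\big)\longrightarrow\Phi(\zeta+\sigma).
\end{align}

We will use Theorem \ref{thm:AS} with ties counted as failures. This costs at most a factor $2$: given a received word with several nearest codewords, any decoder is wrong with conditional probability at least $\frac12$. With this convention the failure probability does not depend on the sent codeword.

\subsection{Tensor Reed-Muller Codes}

Split the variables into groups of sizes $m_1,\dots,m_t$. The code $\TRM(r_1,m_1;\dots;r_t,m_t)$ is spanned by the monomials that use at most $r_i$ variables from group $i$, for every $i$. We need the three-factor case of the main result of \cite{ASS}.

\begin{theorem}[\cite{ASS}]\label{thm:ASS}
For every constant $R_1\in(0,1-h(p))$ there are codes $\TRM(r_1,m_1;r_2,m_2;r_3,m_3)$ of length $n=2^m$ with the following properties. The first factor has $m_1=\log\log n+O(1)$ and rate $R_1+o(1)$. The other two factors have rate $1-o(1)$. Every codeword is recovered from $p$-noisy errors with probability $1-o(1)$, in time $O(n\log\log n)$.
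\end{theorem}

\subsection{Decoding Models}\label{sec:decoders}

Let $C\subseteq\F_2^n$ be a linear code, and let $\V\subseteq\F_2^n$ contain $0,e_1,\dots,e_n$. A \emph{$\V$-pseudocodeword} is a function $\mu:\V+\V\to\mathbb R$ such that
\begin{enumerate}[(i)]
\item $\mu(0)=1$;
\item $\mu(u)=\mu(v)$ whenever $u+v\in C^\perp$;
\item the matrix $\big(\mu(u+v)\big)_{u,v\in\V}$ is positive semidefinite.
\end{enumerate}
Its \emph{distance} from a word $y$ is $\sum_i\frac12\big(1-(-1)^{y_i}\mu(e_i)\big)$. A codeword $c$ gives the pseudocodeword $\mu(u)=(-1)^{\langle u,c\rangle}$, whose distance from $y$ is the Hamming distance. The relaxation minimizes the distance to the received word over all $\V$-pseudocodewords. It \emph{decodes} if every minimizer satisfies $\mu(e_i)=(-1)^{X_i}$ for all $i$, where $X$ is the sent codeword.

\begin{remark}
Fix $M$ linear forms, including the $n$ coordinates, and let $\V$ consist of the sums of at most $\ell$ of them. This gives level $\ell$ of the Sum-of-Squares hierarchy with these forms as variables, and $|\V|\le(M+1)^\ell$. Taking $M=2^{O(m^2)}$ allows all the intermediate values of the recursive encoder, under all affine changes of variables. Factors polynomial in $m$ do not affect $\tau$. So Theorem \ref{thm:sdp} shows that level $n2^{-\tau\sqrt m}$ fails for $\tau>\tau_+$, and its proof shows that this level succeeds for $\tau<\tau_-$.
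\end{remark}

\begin{remark}
The linear program of \cite{FWK} with $M$ checks of arbitrary weights is no stronger than a relaxation with $|\V|\le(M+1)(n+1)$. Indeed, for each check $\{i_1,\dots,i_w\}$, put its partial sums $s_t=e_{i_1}+\dots+e_{i_t}$ in $\V$. By (iii), $\mu$ defines a probability distribution on the values of each pair $(s_{t-1},e_{i_t})$. These distributions glue into a Markov chain, and by (ii) its outcome satisfies the check.
\end{remark}

Now let $C'\subseteq\F_2^n$ be any sequence of codes, not necessarily linear. Let $X$ be uniform in $C'$ and let $Y$ be its $p$-noisy version. We say that $C'$ is \emph{$B$-blockwise decodable} if the coordinates have a partition $Q_1,Q_2,\dots$ into sets of size at most $B$ with
\begin{align}\label{eq:block}
\sum_jH\big(X_{Q_j}\mid Y_{Q_j},X_{<j}\big)=o(n),\qquad\text{where }X_{<j}:=X_{Q_1\cup\dots\cup Q_{j-1}}.
\end{align}
We say that $C'$ is \emph{$B$-successively decodable} if there are $N=O(n)$ Boolean functions $U_1,\dots,U_N$ of $X$ that together determine $X$, and sets $Q_1,\dots,Q_N$ of at most $B$ coordinates each, with
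\begin{align}\label{eq:succ}
\sum_jH\big(U_j\mid Y_{Q_j},U_1,\dots,U_{j-1}\big)=o(n).
\end{align}
By Fano's inequality, each condition holds whenever all of its steps can be carried out with error probability $o(1)$.

\section{Helpful Lemmas}

We prove three lemmas. The first counts light parity checks, and is the heart of Theorem \ref{thm:sdp}.

\begin{lemma}\label{lem:light}
Let $R<1-h(p)$ and $\tau>\tau_+$. For all large $m$ and all $w\le n2^{-\tau\sqrt m}$, the code $\RM(r,m)^\perp$ has at most $e^{pw/6}$ words of weight at most $w$.
\end{lemma}

\begin{proof}
If $w<2^{r+1}$, only the zero word is counted. So we may assume that $w\ge n^{1/2-o(1)}$. By (\ref{eq:tau}), we can fix an integer $k\ge2$ and a constant $\sigma>0$ with
\begin{align}\label{eq:choice}
k\sigma<(k-1)\tau\qquad\text{and}\qquad\Phi(\zeta+\sigma)^{-2k}<e^{p/6}.
\end{align}
Let $j:=\lceil\sigma\sqrt m\,\rceil$ and $\eta:=2^jw/n$.

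Take $f\in\RM(m-r-1,m)$ of weight at most $w$. For a $j$-dimensional subspace $W\subseteq\F_2^m$, define
\[
f_W(x):=\sum_{u\in W}f(x+u).
\]
This is a function on the quotient $\F_2^m/W\cong\F_2^{m-j}$, and as such it has weight at most $w$. Change variables so that $W$ is spanned by the last $j$ coordinate vectors. Summing over $W$ then kills every monomial that misses one of these $j$ variables, and removes them from the other monomials. Hence
\[
f_W\in\RM(m-j-r-1,\,m-j)=\RM(r,m-j)^\perp.
\]
By (\ref{eq:shift}), the rate of this code tends to $1-\Phi(\zeta+\sigma)$. Since $2\ln2<2$, Theorem \ref{thm:HSS} shows that for each $W$ there are at most $O(n)\cdot\Phi(\zeta+\sigma)^{-2w}$ possibilities for $f_W$.

Next choose $W_1,\dots,W_k$ independently and uniformly, and let $g:=f_{W_1}\cdots f_{W_k}$, viewed as a function on $\F_2^m$. A fixed nonzero vector lies in $W_i$ with probability at most $2^j/n$. So for each $x$, the coset $x+W_i$ contains a point of $f$ other than $x$ with probability at most $\eta$. If it contains no such point, then $f_{W_i}(x)=f(x)$. It follows that $g(x)\neq f(x)$ with probability at most $k\eta$ when $f(x)=1$, and with probability at most $\eta^k$ when $f(x)=0$. Thus
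\[
\E\,|f+g|\ \le\ k\eta w+\eta^kn\ =\ w\big(k\eta+2^j\eta^{k-1}\big)\ \le\ w\cdot2^{-\Omega(\sqrt m)},
\]
where we used $\eta\le2^{j-\tau\sqrt m}$ and the first part of (\ref{eq:choice}). In particular, some choice of the subspaces has $|f+g|\le w/m^2$.

The word $f$ is determined by these subspaces, the $k$ functions $f_{W_i}$, and the set $f+g$. The number of such $f$ is therefore at most
\[
2^{km^2}\cdot\Big(O(n)\cdot\Phi(\zeta+\sigma)^{-2w}\Big)^k\cdot(n+1)^{w/m^2}\ =\ \Phi(\zeta+\sigma)^{-2kw}\,e^{o(w)}.
\]
By the second part of (\ref{eq:choice}), this is at most $e^{pw/6}$ for large $m$, uniformly in $w$.
\end{proof}

The second lemma bounds the information that a codeword can carry on a union of fibers. For $a\le m$, a \emph{$(\kappa,a)$-fibered set} is a random set $S=L^{-1}(A)$. Here $L:\F_2^m\to\F_2^a$ is a uniformly random surjective linear map, and $A$ is an independent $\kappa$-random subset of $\F_2^a$. Since $\ker L$ is a uniform subspace of codimension $a$, any linearly independent $v_1,\dots,v_d$ satisfy
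\begin{align}\label{eq:kernel}
\Pr\big[Lv_1=\dots=Lv_d=0\big]\le2^{-ad}.
\end{align}

\begin{lemma}\label{lem:fiber}
Let $\kappa,\gamma\in[0,1]$ and $a=\gamma m+o(m)$ with $1\le a\le m$. Let $J$ be binomial with parameters $(m-a,\frac12)$.
\begin{enumerate}
\item $\E\min\{\kappa,\rho(r-J,a)\}\to\Psi_\gamma(\kappa)$.
\item If $X$ is any random element of $\RM(r,m)$ and $S$ is $(\kappa,a)$-fibered, then $\E_SH(X_S)\le(\Psi_\gamma(\kappa)+o(1))\,n$.
\item If $\kappa<1$ and $\gamma<1$, then $\Psi_\gamma(\kappa)<R$. Moreover $\Psi_\gamma(\kappa)\to\kappa R$ as $\gamma\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the central limit theorem, $\frac{2}{\sqrt m}\left(r-J-\frac a2\right)$ converges in distribution to $\zeta+\sqrt{1-\gamma}\,Z$. For $\gamma>0$, a second application shows that $\rho(r-J,a)$ converges in distribution to $\Phi\big((\zeta+\sqrt{1-\gamma}\,Z)/\sqrt\gamma\big)$. For $\gamma=0$ we have $\sqrt a=o(\sqrt m)$, so by Chebyshev's inequality it converges in distribution to the indicator of $\zeta+Z>0$, which has mean $R$. This proves part 1.

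For part 2, fix $L$ and $A$, and change variables so that $L$ is the projection onto the first $a$ variables $x$. Call the other variables $y$. Every codeword has the form
\[
f(x,y)=\sum_{I\subseteq[m-a]}f_I(x)\prod_{i\in I}y_i,\qquad\deg f_I\le r-|I|.
\]
Its restriction to $S=A\times\F_2^{m-a}$ is determined by the restrictions of the $f_I$ to $A$. Hence
\[
H(X_S)\le\sum_{I\subseteq[m-a]}\min\big\{|A|,\ 2^a\rho(r-|I|,a)\big\}.
\]
The right side is concave in $|A|$, and $\E|A|=\kappa2^a$. So its expectation is at most $n\cdot\E\min\{\kappa,\rho(r-J,a)\}$, and part 1 applies.

For part 3, let $\gamma\in(0,1)$. The variable $\Phi\big((\zeta+\sqrt{1-\gamma}\,Z)/\sqrt\gamma\big)$ has mean $\Phi(\zeta)=R$, and it exceeds $\kappa$ with positive probability. This gives the strict inequality, which is clear for $\gamma=0$. As $\gamma\to0$, the variable tends almost surely to the indicator of $\zeta+Z>0$, which gives the limit.
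\end{proof}

The third lemma is the standard comparison between errors and erasures. We include its short proof.

\begin{lemma}\label{lem:compare}
Let $X$ be any random binary vector, let $Y$ be its $p$-noisy version, and let $S$ be a $\kappa$-random set of coordinates.
\begin{enumerate}
\item If $\kappa=1-h(p)$, then $\E_SH(X\mid X_S)\le H(X\mid Y)$.
\item If $\kappa=(1-2p)^2$, then $\E_SH(U\mid X_S)\le H(U\mid Y)$ for every discrete $U$ such that $(U,X)$ is independent of the noise and of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the noisy channel by an erasure channel one coordinate at a time. At coordinate $i$, condition on the current outputs of all the other coordinates. Under this conditioning, the erasure channel at $i$ provides $\kappa H(X_i)$ bits about $X$ and $\kappa I(U;X_i)$ bits about $U$. By Lemma \ref{lem:single}, in the respective cases this is at least what the noisy channel at $i$ provides. So no replacement increases the conditional entropy.
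\end{proof}

\section{Decoding Reed-Muller Codes by Relaxations and Queries}

In this section we prove Theorem \ref{thm:sdp}. Write $C:=\RM(r,m)$. Part 1(a) follows from a more precise statement: a small relaxation accepts an arbitrary word, once a few of its coordinates are left undecided.

\begin{theorem}\label{thm:pseudo}
Let $R<1-h(p)$ and $\tau>\tau_+$, and let $m$ be large. For every $\V$ with $\log|\V|\le n2^{-\tau\sqrt m}$, there is a set $T$ of at most $pn$ coordinates with the following property. For every $y\in\F_2^n$, some $\V$-pseudocodeword $\mu$ of $C$ satisfies
\[
\mu(e_i)=(-1)^{y_i}\quad\text{for }i\notin T,\qquad\qquad\mu(e_i)=0\quad\text{for }i\in T.
\]
\end{theorem}

\begin{proof}
Fix $\tau'\in(\tau_+,\tau)$ and let $w:=\lfloor\frac14n2^{-\tau'\sqrt m}\rfloor$. Then $\log|\V|=o(w)$, and Lemma \ref{lem:light} applies to all weights up to $4w$. Let $T$ be a $\frac{5p}{6}$-random set of coordinates. We claim that with probability $1-o(1)$, we have $|T|\le pn$ and:
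\begin{enumerate}[(A)]
\item every nonzero $f\in C^\perp$ with $|f|\le4w$ meets $T$ in at least two points;
\item every $u\in\V+\V+C^\perp$ with $w<|u|\le2w$ meets $T$.
\end{enumerate}
The bound on $|T|$ follows from the law of large numbers. A set of size $i$ meets $T$ at most once with probability at most $(i+1)e^{-5p(i-1)/6}$. So (A) fails with probability at most
\[
\sum_{i\ge2^{r+1}}e^{pi/6}\,(i+1)\,e^{-5p(i-1)/6}=o(1).
\]
For (B), note that two vectors of weight at most $2w$ in the same coset of $C^\perp$ differ by a dual word of weight at most $4w$. Each coset thus contains at most $e^{4pw/6}$ such vectors. At most $|\V|^2$ cosets are involved, so (B) fails with probability at most
\[
|\V|^2\,e^{4pw/6}\,e^{-5pw/6}=o(1).
\]
Fix a set $T$ with these three properties.

Call a vector \emph{clean} if it has weight at most $w$ and avoids $T$. By (A), each coset of $C^\perp$ contains at most one clean vector. Given $y$, define for $v\in\V+\V$
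\[
\mu(v):=\begin{cases}(-1)^{\langle u,y\rangle}&\text{if $v+C^\perp$ contains a clean vector $u$,}\\0&\text{otherwise.}\end{cases}
\]
Conditions (i) and (ii) hold by construction. If $i\notin T$, then $e_i$ is clean and $\mu(e_i)=(-1)^{y_i}$. Suppose that $i\in T$ and that $e_i+C^\perp$ contains a clean vector $u$. Then $u+e_i$ is a dual word of weight at most $w+1$ that meets $T$ exactly once, contradicting (A). So $\mu(e_i)=0$.

It remains to check (iii). For $v,v'\in\V$, write $v\sim v'$ if $v+v'+C^\perp$ contains a clean vector, and denote this vector by $u(v,v')$. The relation is reflexive and symmetric. Suppose $v\sim v'$ and $v'\sim v''$. The vector $u(v,v')+u(v',v'')$ lies in $v+v''+C^\perp$, avoids $T$, and has weight at most $2w$. By (B) its weight is at most $w$, so it is clean. Therefore $v\sim v''$ and
\begin{align}\label{eq:cocycle}
u(v,v'')=u(v,v')+u(v',v'').
\end{align}
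Thus $\sim$ is an equivalence relation, and the matrix $\big(\mu(v+v')\big)$ is block diagonal with one block for each class. Pick $v_0$ in a class, and set $\epsilon_v:=(-1)^{\langle u(v,v_0),y\rangle}$ for $v$ in that class. By (\ref{eq:cocycle}), the entries of the block are $\epsilon_v\epsilon_{v'}$. So every block is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sdp}]
\emph{Part 1(a).} The pseudocodeword in Theorem \ref{thm:pseudo} is at distance $|T|/2\le pn/2$ from $y$. With probability $1-2^{-\Omega(n)}$, the sent codeword is farther than $pn/2$ from $Y$. On this event, the relaxation fails for all $\V$ of size at most $2^D$ at once.

\emph{Part 1(b).} Let $Q$ be a set of at most $D$ coordinates with $i\notin Q$. For $f\subseteq Q\cup\{i\}$, the corresponding parity of $(X_i,Y_Q)$ has bias $(1-2p)^{|f\cap Q|}$ if $f\in C^\perp$, and bias $0$ otherwise. We apply Fourier inversion, and then Lemma \ref{lem:light} with a constant in $(\tau_+,\tau)$. For all $b$ and $y_Q$, this gives
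\[
\Pr[X_i=b,\ Y_Q=y_Q]\le2^{-|Q|-1}(1+\beta),
\qquad
\beta:=\sum_{w\ge2^{r+1}}e^{pw/6}(1-2p)^{w-1}\le2^{-n^{1/2-o(1)}}.
\]
We may assume that the algorithm is a deterministic decision tree that never repeats a query. Each leaf specifies a set $Q$, values $y_Q$ and a guess $b$. The numbers $2^{-|Q|}$ sum to $1$ over the leaves. So the success probability is at most $\frac{1+\beta}{2}$.

\emph{Part 2.} Fix $\sigma\in(\tau,\tau_-)$, let $j:=\lceil\sigma\sqrt m\,\rceil$, and partition $\F_2^m$ into $2^j$ parallel affine subspaces $F$ of codimension $j$. On each $F$ the code restricts to $\RM(r,m-j)$, whose rate tends to $\Phi(\zeta+\sigma)<1-h(p)$. By Theorem \ref{thm:AS} and a union bound, the following holds with probability $1-o(1)$: for every $F$, the word $X_F$ is the unique nearest codeword to $Y_F$. In that case, exhaustive search on each $F$ finds $X$ in time $2^{O(D)}$.

To find $X_i$ without reading $Y_i$, replace $Y_i$ by a fair coin and decode the subspace that contains $i$. This multiplies the probability of each noise pattern by at most $\frac1{2p}$, so the failure probability remains $o(1)$.

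For the relaxation, let $\V$ consist of all the vectors that are supported inside a single $F$. Then $|\V|\le2^j\cdot2^{n2^{-j}}\le2^D$. Let $\mu$ be a $\V$-pseudocodeword and fix $F$. The submatrix of (iii) indexed by $\F_2^F$ is diagonalized by the characters, and its eigenvalues are $2^{|F|}\pi(x)$, where
\[
\pi(x):=2^{-|F|}\sum_{u\in\F_2^F}\mu(u)(-1)^{\langle u,x\rangle}.
\]
So $\pi$ is a probability distribution on $\F_2^F$ with $\E_{x\sim\pi}(-1)^{\langle u,x\rangle}=\mu(u)$. Every check $f$ of the restricted code lies in $C^\perp$ after padding with zeros, so $\mu(f)=1$. Hence $\pi$ is supported on the restricted code. The coordinates in $F$ contribute $\E_{x\sim\pi}|x+Y_F|$ to the distance. On the event above, this is at least $|X_F+Y_F|$, with equality only if $\pi$ is concentrated on $X_F$. Thus the relaxation decodes.

\emph{The constants.} We have $\Phi^{-1}(1-x)=(1+o(1))\sqrt{2\ln(1/x)}$ as $x\to0$. This gives the estimate for $\tau_-$. It also gives the lower estimate for $\tau_+$, since $\tau_+\ge\Phi^{-1}(e^{-p/24})-\zeta$. For the upper estimate, take $k=\lceil\ln(1/p)\rceil+1$ in (\ref{eq:tau}).
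\end{proof}

\section{Decoding Subcodes of Reed-Muller Codes}

We now prove Theorems \ref{thm:block} and \ref{thm:succ}. Let $C'\subseteq\RM(r,m)$ and let $X$ be uniform in $C'$. For every set $S$ we have $\log|C'|=H(X_S)+H(X\mid X_S)$. If $S$ is $(\kappa,a)$-fibered and $a/m\to\gamma$, then Lemma \ref{lem:fiber} gives
\begin{align}\label{eq:main}
\log|C'|\le\big(\Psi_\gamma(\kappa)+o(1)\big)\,n+\E_SH(X\mid X_S).
\end{align}
In both upper bounds, the task is to show that the last term is $o(n)$.

\begin{proof}[Proof of Theorem \ref{thm:block}]
\emph{Part 1.} Let $Q_1,Q_2,\dots$ satisfy (\ref{eq:block}). Put $\kappa:=1-h(p)$ and $a:=\min\{m,\lceil\log B+\sqrt m\,\rceil\}$, so that $a/m\to\gamma$. Let $S=L^{-1}(A)$ be $(\kappa,a)$-fibered. By the chain rule,
\begin{align}\label{eq:chain}
H(X\mid X_S)\le\sum_jH\big(X_{Q_j}\mid X_{S\cap Q_j},X_{<j}\big).
\end{align}
Call a point of $Q_j$ \emph{shared} if another point of $Q_j$ has the same image under $L$, and let $s_j$ be the number of shared points. If $a=m$, then $s_j=0$. Otherwise, (\ref{eq:kernel}) gives $\E s_j\le|Q_j|\cdot B2^{-a}\le|Q_j|2^{-\sqrt m}$.

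Form $S_j\subseteq Q_j$ from $S\cap Q_j$ by resampling the membership of each shared point independently, with probability $\kappa$. Given $L$, the set $S_j$ is a $\kappa$-random subset of $Q_j$. It has at most $s_j$ points outside $S$, and revealing these lowers an entropy by at most $s_j$. Hence
\begin{align*}
\E\,H\big(X_{Q_j}\mid X_{S\cap Q_j},X_{<j}\big)
&\le\E\,H\big(X_{Q_j}\mid X_{S_j},X_{<j}\big)+|Q_j|2^{-\sqrt m}\\
&\le H\big(X_{Q_j}\mid Y_{Q_j},X_{<j}\big)+|Q_j|2^{-\sqrt m}.
\end{align*}
The second step is part 1 of Lemma \ref{lem:compare}, applied conditionally on each value of $X_{<j}$. Summing over $j$ and using (\ref{eq:block}) and (\ref{eq:chain}), we get $\E_SH(X\mid X_S)=o(n)$. The claim follows from (\ref{eq:main}).

\emph{Part 2.} Let $a:=\lfloor\log B\rfloor$, which tends to infinity. Fix $R_1\in(0,1-h(p))$ within $\varepsilon/2$ of $1-h(p)$, and choose $r_1$ with $\rho(r_1,a)\to R_1$. Define
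\[
C':=\RM(r,m)\cap\TRM(r_1,a;\,m-a,m-a).
\]
This code is spanned by the monomials of degree at most $r$ that use at most $r_1$ of the first $a$ variables. Group them by their part in the last $m-a$ variables. With $J$ as in Lemma \ref{lem:fiber}, the rate of $C'$ is then
\[
\E\min\{\rho(r_1,a),\ \rho(r-J,a)\}\longrightarrow\Psi_\gamma(R_1)\ \ge\ \Psi_\gamma(1-h(p))-\varepsilon/2.
\]
As blocks, take the sets obtained by fixing the last $m-a$ variables. They have size $2^a\le B$. On each block a codeword of $C'$ lies in $\RM(r_1,a)$, so by Theorem \ref{thm:AS} it can be recovered from the outputs on that block with probability $1-o(1)$. Fano's inequality gives (\ref{eq:block}).

\emph{Part 3.} With the same $R_1$, intersect $\RM(r,m)$ with the code of Theorem \ref{thm:ASS}. The decoder of that theorem works for every subcode. The second and third factors exclude only $o(n)$ monomials. So the computation in part 2, with $a=m_1=o(m)$, shows that the rate tends to $\Psi_0(R_1)=R\,R_1$.
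\end{proof}

In the successive model, the sets $Q_j$ overlap and we cannot afford to pay one bit for each shared point. We use a monotone coupling instead.

\begin{proof}[Proof of Theorem \ref{thm:succ}]
Let $U_j$ and $Q_j$ satisfy (\ref{eq:succ}) with $B=n^{\gamma+o(1)}$. Fix $\gamma'\in(\gamma,1)$ and an integer $d\ge1$ with $d(\gamma'-\gamma)>\gamma$. Put
\[
q:=1-(1-2p)^2,\qquad\kappa:=1-q^{2^{d-1}},\qquad a:=\lceil\gamma'm\rceil,
\]
and let $S=L^{-1}(A)$ be $(\kappa,a)$-fibered.

Say that $L$ is \emph{good for $j$} if no fiber of $L$ contains $d+1$ affinely independent points of $Q_j$. By (\ref{eq:kernel}) and the choice of $d$, this fails with probability at most $B^{d+1}2^{-ad}=o(1)$, uniformly in $j$. If $L$ is good for $j$, then each fiber meets $Q_j$ in a set of affine dimension at most $d-1$, and so in at most $2^{d-1}$ points.

Fix such an $L$, and let $S_j$ be a $(1-q)$-random subset of $Q_j$. Consider the nonempty intersection $P$ of a fiber with $Q_j$. The set $S$ misses all of $P$ with probability $q^{2^{d-1}}$, and otherwise contains all of $P$. The set $S_j$ misses all of $P$ with probability $q^{|P|}\ge q^{2^{d-1}}$. Both sets are independent across fibers. We can therefore couple them so that $S_j\subseteq S$.

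Write $U_{<j}:=(U_1,\dots,U_{j-1})$. Apply part 2 of Lemma \ref{lem:compare} to the vector $X_{Q_j}$, conditionally on each value of $U_{<j}$. For every $L$ that is good for $j$, we obtain
\[
\E_AH(U_j\mid X_S,U_{<j})\ \le\ \E_{S_j}H(U_j\mid X_{S_j},U_{<j})\ \le\ H(U_j\mid Y_{Q_j},U_{<j}).
\]
For every other $L$, the left side is at most $1$. Since the $N=O(n)$ bits $U_j$ determine $X$, the chain rule and (\ref{eq:succ}) give
\[
\E_SH(X\mid X_S)=\sum_j\E_SH(U_j\mid X_S,U_{<j})\le o(n)+N\cdot o(1)=o(n).
\]
By (\ref{eq:main}), the rate of $C'$ is at most $\Psi_{\gamma'}(\kappa)+o(1)$. As $\kappa<1$ and $\gamma'<1$, Lemma \ref{lem:fiber} shows that $\delta:=R-\Psi_{\gamma'}(\kappa)$ is positive.

If $\gamma=0$, we may take $d=1$ and any $\gamma'\in(0,1)$. Then $\kappa=(1-2p)^2$. Letting $\gamma'\to0$ and using Lemma \ref{lem:fiber} once more gives the bound $R\cdot(1-2p)^2+o(1)$.
\end{proof}

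\end{document}
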